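\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\B}{\mathbf B}
\newcommand{\m}{\mathbf m}
\newcommand{\hy}{\widehat y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frac}{\operatorname{Frac}}

\title[Monoidal categorification at roots of unity]
{Monoidal categorification of generalized cluster algebras at roots of unity}
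\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjectures of Gleitz and Fraser on the restricted quantum loop
algebra of $\mathfrak{sl}_k$ at a root of unity $\eps$, for all $k\ge2$ and all
orders $\ell\ge2$ of $\eps^2$. The Grothendieck ring of its Hernandez--Leclerc
category is an upper generalized cluster algebra of rank $(k-1)(\ell-1)$, and
every cluster monomial is the class of a real simple module. To show this, we
embed the ring into an ordinary cluster algebra which comes from the
Khovanov--Lauda--Rouquier algebras of type $A^{(1)}_\ell$, and we factor the
mutation of degree $k$ into $2k-1$ ordinary mutations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our goal is to show that the finite-dimensional modules over the quantum loop
algebra of $\mathfrak{sl}_k$ at a root of unity categorify a generalized cluster
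algebra.

Hernandez and Leclerc (\cite{HL}) discovered that Grothendieck rings of quantum
affine algebras carry cluster structures, and predicted that the cluster monomials
are classes of simple modules. Such a module is necessarily \emph{real}, i.e., its
tensor square is simple. Kang, Kashiwara, Kim and Oh (\cite{KKKO}) proved the
analogous statement for symmetric Khovanov--Lauda--Rouquier (KLR) algebras. They
used R-matrices to show that a commuting family of real simple modules can be
mutated indefinitely as soon as it can be mutated once in each direction. The same
method later settled the case of quantum affine algebras at generic $q$
(\cite{KKOP}).

At a root of unity the picture changes. Fix $k,\ell\ge2$ and $\eps\in\C^\times$
such that $\eps^2$ has order $\ell$. Let $\cC$ be the analogue of the
Hernandez--Leclerc category for the restricted quantum loop algebra
$U^{\mathrm{res}}_\eps(L\mathfrak{sl}_k)$ (see \S\,\ref{ss:cat}), and let $K$ be
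its Grothendieck ring. Gleitz (\cite{Gl}) observed that one exchange relation in
$K$ is no longer binomial, so that one needs the \emph{generalized cluster
algebras} of Chekhov and Shapiro (\cite{CS}), and she stated a conjecture for
$k=3$. Gekhtman, Shapiro and Vainshtein (\cite{GSV22}) constructed a generalized
cluster structure on periodic band matrices. Fraser (\cite{Fr}) related it to
cyclic symmetry loci in Grassmannians and extended Gleitz's conjecture to all $k$.

\begin{conjecture}[\cite{Gl,Fr}; see also \cite{ALL}]
The ring $K$ is an upper generalized cluster algebra in which every cluster monomial
is the class of a simple module. An initial seed is obtained from the seed for
periodic band matrices by setting the frozen variables equal to $1$.
\end{conjecture}

Gleitz proved it for $k=2$ and for $(k,\ell)=(3,2)$, where there are finitely many
clusters. Recently An, Li and Luo (\cite{ALL}) took up the problem. They pointed out
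that Kirillov--Reshetikhin modules need not be real at a root of unity and, in the
cases they treat, found mutation sequences leading to the real ones. To our
knowledge, the simplicity of all cluster monomials was not known in any case with
infinitely many clusters.

In this paper we prove the conjecture for all $k$ and $\ell$. Let us describe the
seed. The ring $K$ is the polynomial ring in the classes $e_{s,i}$
($1\le s<k$, $i\in\Z/\ell\Z$) of the fundamental modules. Set $e_{0,i}=e_{k,i}=1$.
Let $v_0,\dots,v_{k-1}$ be the standard basis of $K^k$, and define $v_i$ for all
$i\in\Z$ by
\begin{equation}\label{eq:rec}
\sum_{s=0}^k(-1)^se_{s,i}\,v_{i+s}=0 .
\end{equation}
There is a unique $g\in SL_k(K)$ such that $gv_i=v_{i+\ell}$ for all $i$. We set
$z_s=\operatorname{tr}\Lambda^sg$ and $N=(k-1)(\ell-1)$. Let $F_t$ be the set
obtained from $\Z_{\ge0}$ by removing the first $t$ positive integers that are not
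divisible by $\ell$. For $1\le t\le N$, set
\[
x_t=\det(v_{i_1},\dots,v_{i_k}),\quad\text{where $i_1<\dots<i_k$ are the first $k$
elements of $F_t$,}
\]
and set $x_t=1$ for $t\le0$. The exchange relations are
\begin{equation}\label{eq:seed}
x_tx_t'=\begin{cases}
x_{t+1}x_{t+\ell-1}x_{t-\ell}+x_{t-1}x_{t-\ell+1}x_{t+\ell}&\text{if $t\le N-\ell$,}\\
x_{t+1}x_{t-\ell}+x_{t-1}x_{t-\ell+1}&\text{if $N-\ell<t<N$,}\\
\sum_{s=0}^kz_s\,x_{N-\ell}^s\,x_{N-1}^{k-s}&\text{if $t=N$.}
\end{cases}
\end{equation}
The $x_t$ are the leading principal minors of the band matrix
$(e_{j-i,i})_{i,j\ge0}$ with every $\ell$-th column deleted. Up to notation, this is
the seed of \cite{GSV22,Fr} with trivial frozen variables.

\begin{mainone}[Theorem~\ref{th:main} and Proposition~\ref{prop:explicit}]
The ring $K$ is the upper generalized cluster algebra over
$\Z[z_1,\dots,z_{k-1}]$ with the initial seed \eqref{eq:seed}. Every cluster
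monomial is the class of a real simple module, and every cluster variable is the
class of a real prime simple module.
\end{mainone}

The mutation criterion of \cite{KKKO} concerns tensor products of length two, so it
does not apply to the last relation in \eqref{eq:seed}. We get around this by passing
to a larger ring, in which that relation is the outcome of binomial ones.

\begin{maintwo}[Proposition~\ref{prop:R}, Proposition~\ref{prop:first} and
Theorem~\ref{th:lift}]
There is an ordinary cluster algebra $R\supset K$ of rank $N+2(k-1)$ with the
following properties.
\begin{enumerate}[\rm(i)]
\item $R$ has a $\Z$-basis which contains both its cluster monomials and the classes
of the simple modules in $\cC$.
\item Every generalized cluster of $K$ is part of a cluster of $R$, and the mutation
of degree $k$ is a composition of $2k-1$ mutations of $R$.
\end{enumerate}
\end{maintwo}

The ring $R$ is obtained, by specializing the frozen variables, from the KLR category
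$\cC_w$ of \cite{KKKO} in type $A^{(1)}_\ell$, where $w$ is the $k$-th power of a
Coxeter element. The basis in (i) comes from the simple KLR modules. Concretely, $R$
is generated over $K$ by the coordinates of a cyclic vector for $g$. The $2(k-1)$
additional variables form a chain, the \emph{tail}, which is attached to $x_N$ only.
Mutating along this chain turns it around and performs the generalized mutation.

Several ingredients come from earlier work. The tail is a seed of the $Q$-system, or
of the Coxeter--Toda lattice (\cite{DK,GSV11}). The $2k-1$ mutations are a form of
the sequence by which Schrader and Shapiro (\cite{SS}) realize the Baxter operator of
the $q$-Toda chain. For $k=2$, our construction is the familiar passage from a disc
with a hole to an annulus (cf.\ \cite{CS}). The mutation sequence in
\S\,\ref{ss:first} was suggested by the Demazure weaves of \cite{CGGLSS}. We do not
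address the converse question of which real simple modules are cluster monomials.

Section 1 reviews the geometric description of the simple modules. Section 2 fixes
our conventions on cluster algebras and proves three lemmas. In Section 3 we construct
$R$, and in Section 4 we study its seeds with a tail. Section 5 contains the proof of
Main Theorem 1.

\section{Quantum loop algebras and dual canonical bases}

\subsection{Cyclic quivers}
For $n\ge2$, let $H_n$ be the polynomial ring over $\Z$ in the entries
$X_{pq}=X_{p+n,q+n}$ ($p<q$) of an $n$-periodic upper unitriangular $\Z\times\Z$
matrix. We attach to $X_{pq}$ the \emph{segment} $[p,q-1]$, of length $q-p$. It labels
the indecomposable nilpotent representation of the cyclic quiver on $\Z/n\Z$ with
composition factors $p,\dots,q-1$. Thus the monomials $X^\m$ of $H_n$ and the orbits
$O_\m$ of nilpotent representations are both indexed by multisegments $\m$. Define a
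basis $\{D_\m\}$ of $H_n$ by the unitriangular system
\begin{equation}\label{eq:D}
X^\m=\sum_{\m'}p_{\m,\m'}D_{\m'},
\end{equation}
where $p_{\m,\m'}$ is the total dimension of the stalk of $IC(\overline{O}_{\m'})$ at a
point of $O_\m$. A multisegment is \emph{aperiodic} if, for each length, one of the $n$
segments of that length does not occur in it.

Let $U_n$ be the maximal pro-unipotent subgroup of the Kac--Moody group of type
$A^{(1)}_{n-1}$. Its root subgroups act in the vector representation by the matrices
$E_i(\tau)=1+\tau\sum_{p\equiv i}E_{p,p+1}$. Taking matrix entries gives a homomorphism
$H_n\to\C[U_n]$.

\begin{theorem}[\cite{Lu,Ar}; see also \cite{LTV}]\label{th:Lusztig}
This homomorphism sends the $D_\m$ with $\m$ aperiodic onto the dual canonical basis of
$\C[U_n]$, and it sends the other $D_\m$ to zero.
\end{theorem}

We also need the periodic multisegments for $n=\ell$, and so we add a vertex. Set
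\[
\hat\imath=i+\lfloor i/\ell\rfloor,\qquad \infty_j=j(\ell+1)+\ell\qquad(i,j\in\Z).
\]
Every integer has exactly one of these two forms. We call the $\infty_j$ the
\emph{extra positions}. Let $\iota\colon H_\ell\to H_{\ell+1}$ be the homomorphism
given by $X_{ij}\mapsto X_{\hat\imath\hat\jmath}$.

\begin{lemma}\label{lem:contract}
For every $\m$, the image of $\iota(D_\m)$ in $\C[U_{\ell+1}]$ belongs to the dual
canonical basis.
\end{lemma}
\begin{proof}
Write $\iota(X^\m)=X^{\iota\m}$. The union of the orbits $O_{\iota\m}$ is the open set
on which the arrow between $\ell-1$ and $\ell$ is invertible. In each dimension this
set is the product of a general linear group and the variety of nilpotent
representations of the quiver with that arrow contracted. Hence
$p_{\iota\m,\iota\m'}=p_{\m,\m'}$. By openness, no other term occurs in \eqref{eq:D}
for $\iota\m$. Therefore $\iota(D_\m)=D_{\iota\m}$. No segment of $\iota\m$ starts at
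$\ell$, so $\iota\m$ is aperiodic.
\end{proof}

\subsection{The category $\cC$}\label{ss:cat}
The finite-dimensional simple $U^{\mathrm{res}}_\eps(L\mathfrak{sl}_k)$-modules of
type $1$ are indexed by the monomials in variables $Y_{s,a}$, where $1\le s<k$ and
$a\in\C^\times$ (\cite{CP,FM}). Let $\cC$ be the category of finite-dimensional modules
whose composition factors are indexed by monomials in the $Y_{s,\eps^{-2i-s}}$
($i\in\Z$). It is a monoidal category, and its Grothendieck ring $K$ is the polynomial
ring in the classes $e_{s,i}=[L(Y_{s,\eps^{-2i-s}})]$. Let $\theta\colon H_\ell\to K$
send $X_{i,i+s}$ to $e_{s,i}$ for $s<k$, to $1$ for $s=k$, and to $0$ for $s>k$.

\begin{theorem}[\cite{GV,Va}; see also \cite{Na}]\label{th:GV}
The classes of the simple modules in $\cC$ are the elements $\theta(D_\m)$, where $\m$
ranges over the multisegments with all lengths less than $k$.
\end{theorem}

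This is the Kazhdan--Lusztig type formula which says that the multiplicities of simple
modules in standard modules are the numbers $p_{\m,\m'}$, for $\m$ and $\m'$ with all
lengths at most $k$.

\begin{remark}
The coefficients $z_s$ are also simple classes. Indeed, the $\eps$-character of
$e_{s,i}$ has the form
$\sum_{a_1<\dots<a_s}\lambda_{a_1,i}\lambda_{a_2,i+1}\cdots\lambda_{a_s,i+s-1}$. So the
difference operator in \eqref{eq:rec} factors into $k$ operators of order one, and $g$
has the eigenvalues $\prod_{i\in\Z/\ell\Z}\lambda_{a,i}^{-1}$ ($1\le a\le k$). By
\cite[\S\,5]{FM}, their elementary symmetric functions are the $\eps$-characters of the
Frobenius pull-backs of the fundamental modules. We shall not use this fact.
\end{remark}

\section{Cluster algebras}

\subsection{Seeds and mutations}
We record the exchange matrix $(b_{ut})$ of a seed without frozen variables by the
Laurent monomials
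\[
\hy(x_t)=\prod_ux_u^{b_{ut}}=P_t^+/P_t^-,
\]
where $P_t^\pm$ are coprime monomials. The mutation at $x_t$ (\cite{FZ}) is given by
$x_tx_t'=P_t^++P_t^-$, by $\hy(x_t')=\hy(x_t)^{-1}$, and by the following rule:
\begin{equation}\label{eq:rule}
\text{in the other $\hy$'s, replace $x_t^e$ by }
\begin{cases}(P_t^+/x_t')^e&\text{if $e>0$,}\\ (P_t^-/x_t')^e&\text{if $e<0$.}\end{cases}
\end{equation}
The matrices of our ordinary seeds are skew-symmetric. Changing the sign of the matrix
does not affect the clusters.

Let $z_1,\dots,z_{k-1}$ be indeterminates and $z_0=z_k=1$. A \emph{generalized seed}
consists of a cluster $(x_1,\dots,x_N)$, a sign $\sigma$, and an integer matrix which
becomes skew-symmetric when its last column is divided by $k$. Thus $P_N^\pm=M_\pm^k$
for monomials $M_\pm$. The mutations at $x_1,\dots,x_{N-1}$ are defined as above. The
mutation at $x_N$ changes the matrix as above, changes $\sigma$ to $-\sigma$, and
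replaces $x_N$ by
\[
x_N'=x_N^{-1}\sum_{s=0}^kz_sM_\sigma^sM_{-\sigma}^{k-s}.
\]
This is a special case of the definition in \cite{CS}. The \emph{upper generalized
cluster algebra} is the intersection of the Laurent rings
$\Z[z][x^{\pm1}]=\Z[z_1,\dots,z_{k-1}][x_1^{\pm1},\dots,x_N^{\pm1}]$ over all the seeds
obtained by mutations.

\subsection{Three lemmas}
In the first two lemmas we fix a seed none of whose exchange polynomials $x_tx_t'$ is a
scalar multiple of a monomial. We call an element \emph{regular} if it is a Laurent
polynomial, with complex coefficients allowed, in this seed and in all the adjacent
ones.

\begin{lemma}\label{lem:regular}
In an ordinary or generalized seed, let $f$ be a Laurent polynomial which does not
involve $x_t$. If $f/x_t^e$ is regular and $e>0$, then $x_tx_t'$ divides $f$ in the
Laurent ring. In particular, a regular Laurent monomial has no negative exponent.
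\end{lemma}
\begin{proof}
In the adjacent seed, the element is $(x_t')^e\cdot f/(x_tx_t')^e$.
\end{proof}

\begin{lemma}\label{lem:recognize}
In an ordinary seed, let $M_1$ and $M_2$ be coprime monomials which do not involve
$x_t$. Assume that some cluster variable has exponent $1$ in $M_1M_2$ and that
$(M_1+M_2)/x_t$ is regular. Then $x_tx_t'=M_1+M_2$.
\end{lemma}
\begin{proof}
The binomial $M_1+M_2$ is irreducible in the Laurent ring, and it is divisible by the
non-unit $x_tx_t'$. Both are sums of two coprime monomials, so they are equal.
\end{proof}

Our binomials will come from the \emph{Pl\"ucker relation}. Suppose that $k+2$ vectors
in a $k$-dimensional space are listed in some order, and that four of them are marked
$1,2,3,4$ in that order. Let $[ab]$ be the determinant of the sublist consisting of
$a$, $b$ and the unmarked vectors. Then $[13][24]=[12][34]+[14][23]$.

\begin{lemma}\label{lem:fibre}
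Let $A$ be a factorial domain of characteristic $0$, and let $g\in GL_k(A)$ have $k$
distinct eigenvalues. Let $c$ be a vector of $k$ indeterminates and $u\in A^\times$.
Set $h=u\det(c,gc,\dots,g^{k-1}c)$ and $S=A[c]/(h-1)$.
\begin{enumerate}[\rm(i)]
\item $S$ is a domain containing $A$, of transcendence degree $k-1$ over $A$, and
$\Frac A$ is algebraically closed in $\Frac S$.
\item If $h'\in A[c]$ is homogeneous and no prime element of $A$ divides $hh'$, then
$S[1/h']\cap\Frac A=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Over an algebraic closure of $\Frac A$, the form $h$ is a product of $k$ independent
linear forms. Hence $T^k-h$ is irreducible by Eisenstein's criterion, and so $h-1$ is
absolutely irreducible. Its constant term is a unit, so it is prime in $A[c]$. The
assertions follow.

(ii) Let $a/b\in S[1/h']$ with $a,b\in A$ coprime, and suppose that a prime $\pi$
divides $b$. Over an algebraically closed field containing $A/\pi$, choose $c$ with
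$hh'(c)\ne0$ and rescale it so that $h(c)=1$. We obtain a homomorphism from $S[1/h']$
to this field. It kills $b$, and hence $a$. Thus $\pi$ divides $a$, a contradiction.
\end{proof}

\section{A unipotent cell of type $A^{(1)}_\ell$}

\subsection{The cluster structure}
Consider the Coxeter element $s_{\ell-1}s_{\ell-2}\cdots s_0s_\ell$ of type
$A^{(1)}_\ell$. Repeating this word $k$ times gives a reduced word. Let
$\cN\subset U_{\ell+1}$ be the corresponding unipotent cell. It is an irreducible affine
variety of dimension $k(\ell+1)$, and the products
\[
X=C_1\cdots C_k,\qquad
C_r=E_{\ell-1}(\tau_{\ell-1,r})\cdots E_0(\tau_{0,r})\,E_\ell(\tau_{\ell,r}),
\]
with non-zero parameters form an open torus in it. Let $\Gamma\subset\C[\cN]^\times$ be
the free abelian group generated by the $\ell+1$ frozen minors. The following theorem
collects the known results that we need.

\begin{theorem}\label{th:known}
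\hfill
\begin{enumerate}[\rm(i)]
\item Let $\B$ be the set of all products of an element of $\Gamma$ and a non-zero
restriction to $\cN$ of a dual canonical basis element. Then $\B$ is a basis of
$\C[\cN]$.
\item $\Z\B$ is a cluster algebra with the coefficient group $\Gamma$, and all its
cluster monomials belong to $\B$. It has a seed with the quiver of the above reduced
word and with mutable variables $\phi_i(a)$ $(i\in\Z/(\ell+1)\Z$, $0<a<k)$ for which
{\rm(iii)} holds.
\item The $\phi_i(a)$ and a basis of $\Gamma$ form a basis of the group of Laurent
monomials in the $\tau_{i,r}$. Set $\phi_i(0)=\phi_i(k)=1$. Then, for $a=k-r$,
\[
\tau_{i,r}\equiv\frac{\phi_{i-1}(a_-)\,\phi_{i+1}(a_+)}{\phi_i(a)\,\phi_i(a+1)}
\mod\Gamma,
\]
where $a_\pm=a$ if $s_{i\pm1}$ precedes $s_i$ in the Coxeter word, and $a_\pm=a+1$
otherwise.
\end{enumerate}
\end{theorem}

Part (i) is in \cite[\S\,4]{KO}. It is also shown there that $\B$ is the localization
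of the dual canonical basis of $A_q(\mathfrak n(w))$ at $q=1$, where $w$ is given by
our reduced word. For the seed formed by the flag minors, (ii) is therefore the monoidal
categorification theorem \cite[Corollary 7.1.4, Theorem 11.2.3, Corollary 11.2.8]{KKKO}.
We transport this cluster structure by the inverse of the twist automorphism, which
permutes $\B$ by \cite[Theorem 6.1]{KO}. Then (iii) is the Chamber Ansatz
(\cite{BZ,GLS12,Oy}).

The vertices $\phi_i(a)$ and $\phi_{i+1}(a)$ are joined by an arrow. Hence the mutable
part of the quiver has no isolated vertex, and this remains true after mutations.

\subsection{Two sequences of vectors}
The non-zero off-diagonal entries of $C_r$ are at $(p,p+1)$ for $p\in\Z$ and at
$(\infty_j-1,\infty_j+1)$ for $j\in\Z$. In this subsection we write
$e_{s,i}=X_{\hat\imath,\widehat{i+s}}\in\C[\cN]$. Then $e_{s,i}=0$ for $s>k$, and
$e_{k,i}$ is a monomial in the $\tau$'s. Define vectors $v_i$ over $\C(\cN)$ by
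\eqref{eq:rec}, starting from the standard basis. Let $gv_i=v_{i+\ell}$ and
$\delta=\det g$.

Let $\mathbf u$ be the column whose entries are the vectors $(-1)^iv_i$ at $\hat\imath$
and $0$ at the extra positions. For $0\le r\le k$, write the entries of
$C_{r+1}\cdots C_k\mathbf u$ as $(-1)^iv_i^{(r)}$ at $\hat\imath$ and
$(-1)^{(j+1)\ell}w_j^{(r)}$ at $\infty_j$. By \eqref{eq:rec} we have $v_i^{(0)}=0$. Set
\[
w_j=(-1)^{k-1}w_j^{(0)},\qquad\text{so that }gw_j=w_{j+1}.
\]
For $0\le i\le\ell$ and $0\le a\le k$, set
\[
T_i(a)=\det(v_i,\dots,v_{i+a-1},w_{k-a-1},\dots,w_0).
\]
Then $\omega:=T_i(0)$ does not depend on $i$. We also have $T_0(k)=1$,
$T_\ell(k)=\delta$ and $T_i(k)=e_{k,i}T_{i+1}(k)$.

\begin{lemma}\label{lem:T}
The group $\Gamma$ is generated by $\omega$ and the $e_{k,i}$. For $0<a<k$, we have
$T_i(a)\in\Gamma\,\phi_{i-1}(a)$.
\end{lemma}
\begin{proof}
Multiplication by $C_r$ reads
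\begin{gather*}
v_i^{(r-1)}=v_i^{(r)}-\tau_{i,r}v_{i+1}^{(r)}\quad(0\le i\le\ell-2),\\
v_{\ell-1}^{(r-1)}=v_{\ell-1}^{(r)}-\tau_{\ell-1,r}w_0^{(r-1)},\qquad
w_0^{(r-1)}=w_0^{(r)}+\tau_{\ell,r}\,gv_0^{(r)}.
\end{gather*}
Let $\rho_{i,r}$ be the product of the parameters of $X$, from the left, up to and
including $\tau_{i,r}$. Let $0\le i<\ell$, $1\le r\le k$ and $a=k-r$. Descending
induction on $r$ gives
\[
v_i^{(r)}\in v_i+\langle v_{i+1},\dots,v_{i+a}\rangle,\qquad
w_0^{(r)}\in\langle v_\ell,\dots,v_{\ell+a-1}\rangle,
\]
and ascending induction gives
\begin{align*}
v_i^{(r)}&\in(-1)^a\rho_{i,r}w_{r-1}+\langle w_0,\dots,w_{r-2}\rangle,\\
(-1)^{k-1}w_0^{(r)}&\in w_0+(-1)^r\rho_{\ell,r}w_r+\langle w_1,\dots,w_{r-1}\rangle.
\end{align*}
We evaluate each of the determinants
\[
\det(v_i^{(r)},v_{i+1},\dots,v_{i+a},w_{r-2},\dots,w_0),\quad
\det(v_\ell,\dots,v_{\ell+a-1},w_{r-1},\dots,w_1,w_0^{(r)})
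\]
in these two ways, and obtain
\[
T_i(a+1)=\rho_{i,r}T_{i+1}(a),\qquad T_\ell(a)=\delta\rho_{\ell,r}T_0(a).
\]
Since $\delta$ is a Laurent monomial in the $\tau$'s, every $T_i(a)$ is $\omega$ times
such a monomial. As $T_0(k)=1$, all the $T_i(a)$ are Laurent monomials. Dividing
consecutive $\rho$'s, we find
\begin{gather*}
\tau_{i,r}=\frac{T_i(a+1)\,T_{i+2}(a)}{T_{i+1}(a)\,T_{i+1}(a+1)}\quad(0\le i\le\ell-2),\\
\tau_{\ell-1,r}=\frac{\delta\,T_{\ell-1}(a+1)\,T_0(a+1)}{T_\ell(a)\,T_\ell(a+1)},\qquad
\tau_{\ell,r}=\frac{T_\ell(a)\,T_1(a)}{\delta\,T_0(a)\,T_0(a+1)}.
\end{gather*}
Hence the $k(\ell+1)$ elements $T_i(a)$ $(0<a<k)$, $T_1(k),\dots,T_\ell(k)$ and $\omega$
form a basis of the group of Laurent monomials. By Theorem~\ref{th:known}~(iii), the
exponent of $T_i(a)$ in this basis and the exponent of $\phi_{i-1}(a)$ in the other
basis agree on every $\tau$. So they agree on the whole group, and both assertions
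follow.
\end{proof}

Let $c=(c_0,\dots,c_{k-1})$ be the coordinates of $w_{-1}$. We have
$X_{\infty_{-1},\hat s}=\pm c_s$ for $0\le s<k$, and $X_{\infty_{-1},\hat s}=0$ for the
other values of $s$.

\begin{lemma}\label{lem:ring}
We have $\C[\cN]=\C[e_{s,i},c_0,\dots,c_{k-1}][e_{k,i}^{-1},\omega^{-1}]$, where
$1\le s\le k$ and $i\in\Z/\ell\Z$. The $e_{s,i}$ and the $c_s$ are algebraically
independent.
\end{lemma}
\begin{proof}
Let $S$ be the right-hand side. By Lemma~\ref{lem:T}, we have
$\Gamma\subset S\subset\C[\cN]$. By Theorems~\ref{th:Lusztig} and \ref{th:known}~(i), it
is enough to show that $S$ contains the entries of $X$. This is clear for the columns
$\hat\imath$.

Set $Y=X^{-1}$. The $(p,q)$-entry of $C_r^{-1}$ vanishes if an extra position lies
strictly between $p$ and $q$. So $Y_{pq}=0$ if $k$ extra positions lie strictly between
them. The identity $\mathbf u=Y(X\mathbf u)$ therefore gives
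\[
v_i=\sum_{j=0}^{k-1}\pm Y_{\hat\imath,\infty_j}w_j\quad(0\le i<\ell),\qquad
w_0=\sum_{j=1}^{k}\pm Y_{\infty_0,\infty_j}w_j .
\]
The vectors $v_i$ and $w_j$ lie in $S^k$, and any $k$ consecutive $w_j$ form a basis of
$S^k$. Hence the extra columns of $Y$ have entries in $S$. Now
$X_{p,\infty_j}=-\sum_{p\le q<\infty_j}X_{pq}Y_{q,\infty_j}$ for $p<\infty_j$, so
$X_{p,\infty_j}\in S$ by induction on $j$. The last assertion holds because
$\dim\cN=k\ell+k$.
\end{proof}

\subsection{Specialization of the frozen variables}
Set $R=\Z\B/(\gamma-1\mid\gamma\in\Gamma)$. Since $\Gamma$ acts freely on $\B$, the
image $\overline\B$ of $\B$ is a $\Z$-basis of $R$.

\begin{prop}\label{prop:R}
\hfill
\begin{enumerate}[\rm(i)]
\item $R$ is a cluster algebra without frozen variables, with the initial cluster
$\{T_i(a)\mid0\le i\le\ell,\ 0<a<k\}$. Its cluster monomials belong to $\overline\B$.
\item The assignment $e_{s,i}\mapsto e_{s,i}$ embeds $K$ into $R$, and the classes of
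simple modules belong to $\overline\B$.
\item Every element of $\overline\B\cap\Frac K$ is the class of a simple module.
\end{enumerate}
\end{prop}
\begin{proof}
We write a subscript $\C$ for the extension of scalars. By Lemmas~\ref{lem:T} and
\ref{lem:ring}, we have
\[
R_\C=K_\C[c]/(\omega-1),\qquad\omega=\pm\det(c,gc,\dots,g^{k-1}c),
\]
where $g\in SL_k(K)$ is the matrix of the introduction. Its eigenvalues are distinct.
Indeed, if we specialize $e_{s,i}$ to the $s$-th elementary symmetric function of
generic $\lambda_1,\dots,\lambda_k$ with product $1$, they become
$\lambda_1^{-\ell},\dots,\lambda_k^{-\ell}$. By Lemma~\ref{lem:fibre}~(i), $R_\C$ is a
domain of dimension $(k-1)(\ell+1)$ containing $K_\C$.

(i) Setting the frozen variables equal to $1$ in the initial Laurent expansions, we
obtain a surjection from $R$ onto the cluster algebra without frozen variables. The
latter has rank $(k-1)(\ell+1)$, so the map is injective. The rest follows from
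Lemma~\ref{lem:T} and Theorem~\ref{th:known}~(ii).

(ii) The composition of $\iota$ with $H_{\ell+1}\to\C[\cN]\to R_\C$ is $\theta$. By
Theorem~\ref{th:GV} and Lemma~\ref{lem:contract}, a simple class is thus the image of a
dual canonical basis element. It is non-zero, so it lies in $\overline\B$.

(iii) By Lemma~\ref{lem:regular}, the units of $R_\C$ are constant. A prime of $K_\C$
dividing $\omega$ would be such a unit, so there is none. Hence
$R_\C\cap\Frac K_\C=K_\C$ by Lemma~\ref{lem:fibre}~(ii). An element of
$\overline\B\cap\Frac K$ is therefore a linear combination of simple classes. By (ii),
it is one of them.
\end{proof}

From now on $v_i$, $w_j$ and $g$ have entries in $R$, and $\cF=\Frac R$. Any $k$
consecutive $v_i$ in increasing order have determinant $1$, and so do any $k$
consecutive $w_j$ in decreasing order. By the Laurent phenomenon, the elements of $R$ are
regular in every seed.

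\section{Seeds with a tail}

\subsection{Tails}
For $v,w\in\cF^k$, $0\le p\le k$ and $s\in\Z$, set
\[
Q_p(s)=Q_p(s;v,w)=\det(v,gv,\dots,g^{k-p-1}v,\ g^{s+p-1}w,\dots,g^sw).
\]

\begin{definition}\label{def:tail}
Consider a seed of $R$ with the cluster $(x_1,\dots,x_N,y_2,\dots,y_{2k-1})$. Set
$y_0=y_1=x_N$ and $y_{2k}=y_{2k+1}=1$. We say that the seed \emph{has a tail} if
\begin{enumerate}[\rm(i)]
\item there are $v,w\in\cF^k$ and $\lambda\in\cF$ such that $y_{2p+e}=\lambda Q_p(e)$
for $0\le p\le k$ and $e=0,1$,
\item there is a sign $\sigma$ such that
\[
\hy(y_i)^\sigma=\frac{y_{i+2}\,y_{i-1}^2}{y_{i+1}^2\,y_{i-2}}\qquad(2\le i\le2k-1).
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:laurent}
In a seed with a tail, $x_1,\dots,x_N,z_1,\dots,z_{k-1}$ are algebraically independent.
Every element of $R$ which is algebraic over $\Q(x,z)$ belongs to $\Z[z][x^{\pm1}]$.
\end{lemma}
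\begin{proof}
Since $x_N=\lambda Q_0(0)\ne0$, the vectors $v,\dots,g^{k-1}v$ form a basis. In this
basis $g$ is a companion matrix in $SL_k(\Z[z])$. Let $f$ be the coordinate vector of
$w$. Then $y_{2p+e}=x_Nh_{p,e}(f)$, where $h_{p,e}$ is a homogeneous polynomial of degree
$p$ over $\Z[z]$. It takes the value $\pm1$ at the coordinate vector of $g^{k-p-e}v$,
which has entries in $\Z[z]$.

The field $\cF$ has transcendence degree $N+2(k-1)$. It is generated by $x$, $z$ and
$f$, and $x_Nh_{k,0}(f)=1$. This proves the first assertion. Set $A=\Z[z][x^{\pm1}]$ and
$S=A[c]/(x_Nh_{k,0}(c)-1)$. By Lemma~\ref{lem:fibre}~(i) and the same count, the map
$S\to\cF$ given by $c\mapsto f$ is injective. With $h'=\prod_{p,e}h_{p,e}$, we have
$R\subset\Z[x^{\pm1},y^{\pm1}]\subset S[1/h']$. No prime of $A$ divides any $h_{p,e}$,
so the second assertion follows from Lemma~\ref{lem:fibre}.
\end{proof}

By skew-symmetry, condition (ii) implies that $\hy(x_t)$ involves only $x_1,\dots,x_N$
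when $t<N$, and that
\[
\hy(x_N)=(y_3/y_2)^\sigma\,M_+/M_-
\]
for coprime monomials $M_\pm$ in $x_1,\dots,x_{N-1}$. The cluster $(x_1,\dots,x_N)$, the
sign $\sigma$ and the Laurent monomials $\hy(x_1),\dots,\hy(x_{N-1}),(M_+/M_-)^k$ form a
generalized seed. We call it the \emph{body} of the seed.

\subsection{A first seed with a tail}\label{ss:first}
For $A=\{a_1<\dots<a_n\}\subset\Z$ with $n\le k$, set
\[
[A\,|\,j]=\det(v_{a_1},\dots,v_{a_n},w_{j+k-n-1},\dots,w_j)\in R .
\]
We have $[A+\ell\,|\,j+1]=[A\,|\,j]$ and $[\emptyset\,|\,j]=1$. For an infinite set
$F\subset\Z_{\ge0}$, let $F^n$ be the set of its first $n$ elements. Let $F_t$ and $x_t$
be as in the introduction, and set $G_t=F_t\setminus\{0\}$. Then
\begin{equation}\label{eq:FG}
G_{t+\ell-1}=F_t+\ell,\qquad[F_t^k\,|\,j]=x_t,\qquad[G_t^k\,|\,j]=x_{t-\ell+1}.
\end{equation}

We need two Pl\"ucker relations. First, let $F_{t-1}=F_t\cup\{b\}$, where $b$ is the
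$(a+1)$-st element of $F_{t-1}$. For $a\le n<k$ we have, omitting a common $j$,
\begin{equation}\label{eq:move1}
[G_{t-1}^n]\,[F_t^{n+1}]=[F_t^n]\,[G_{t-1}^{n+1}]+[F_{t-1}^{n+1}]\,[G_t^n].
\end{equation}
The marked vectors are $v_0$, $v_b$, $v_m$ and $w_{j+k-n-1}$, where $m=\max G_t^n$.
Second, let $0\in F$ and $G=F\setminus\{0\}$. For $0<n<k$ we have
\begin{equation}\label{eq:move2}
[G^n|\,j]\,[F^n|\,j+1]=[F^n|\,j]\,[G^n|\,j+1]+[F^{n+1}|\,j+1]\,[G^{n-1}|\,j].
\end{equation}
The marked vectors are $v_0$, $v_m$, $w_{j+k-n}$ and $w_j$, where $m=\max G^n$.

\begin{prop}\label{prop:first}
The algebra $R$ has a seed with a tail whose body has the cluster $(x_1,\dots,x_N)$ of
the introduction.
\end{prop}
\begin{proof}
Set $t_a=a(\ell-1)$. For $0<a<k$ and $t_{a-1}\le t\le t_a$, let $\Sigma(a,t)$ consist of
$x_1,\dots,x_t$ and the elements
\[
[F_u^n\,|\,a-1]\quad(t_{a-1}\le u\le t),\qquad[G_u^n\,|\,a-1]\quad(t\le u\le t_a),
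\]
where $0<n<k$. We show by induction that $\Sigma(a,t)$ is a cluster, in which the $x$'s
and the distinct index sets label distinct variables. The second property is preserved
whenever a mutation replaces one label by another. The set $\Sigma(1,0)$ is the initial
cluster $\{T_i(n)\}$.

\smallskip\noindent
(a) Let $t_{a-1}<t\le t_a$. We pass from $\Sigma(a,t-1)$ to $\Sigma(a,t)$. We have
$F_t^n=F_{t-1}^n$ for $n\le a$ and $G_t^n=G_{t-1}^n$ for $n<a$. For $n=a,\dots,k-1$ in
turn, we mutate at $[G_{t-1}^n]$. At that moment the four factors on the right of
\eqref{eq:move1} are other, pairwise distinct, variables of the cluster, except that a
factor with $n+1=k$ may equal $1$ by \eqref{eq:FG}. By Lemma~\ref{lem:recognize}, the new
variable is $[F_t^{n+1}]$. The last one is $x_t$, and we reach $\Sigma(a,t)$.

\smallskip\noindent
(b) Let $a\le k-2$. We pass from $\Sigma(a,t_a)$ to $\Sigma(a+1,t_a)$. Set $F=F_{t_a}$,
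$G=G_{t_a}$ and $j=a-1$. Since $[F_u^n|\,j]=[G_{u+\ell-1}^n|\,j+1]$, we only have to
replace the $[G^n|\,j]$ by the $[F^n|\,j+1]$. We do so for $n=k-1,\dots,1$ in turn. At
each step the right-hand side of \eqref{eq:move2} is a sum of two coprime monomials in
the other variables, and the second one is square-free and non-constant. So
Lemma~\ref{lem:recognize} applies.

\smallskip\noindent
(c) Take $v=v_0$, $w=w_{k-3}$ and $y_{2p+e}=Q_p(e)$. Then $\Sigma(k-1,N)$ consists of
$x_1,\dots,x_N$ and $y_2,\dots,y_{2k-1}$, and Definition~\ref{def:tail}~(i) holds. For
$F=\ell\Z_{\ge0}$, relation \eqref{eq:move2} becomes
\begin{equation}\label{eq:Q}
Q_p(s-1)\,Q_p(s+1)=Q_p(s)^2+Q_{p-1}(s+1)\,Q_{p+1}(s-1)\qquad(0<p<k).
\end{equation}
Taking $(p,s)=(1,1)$, we see that $y_2$ divides $y_3^2+y_1y_4$ in $R$. We claim that
\[
y_i\ \text{ divides }\ y_{i+2}y_{i-1}^2+y_{i+1}^2y_{i-2}\qquad(3\le i\le2k-1).
\]
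For $i=2p$, eliminate $Q_{p-1}(2)$ from the relations \eqref{eq:Q} for $(p,1)$ and
$(p-1,1)$, read modulo $Q_p(0)$. For $i=2p+1<2k-1$, eliminate $Q_{p+1}(-1)$ from the
relations for $(p,0)$ and $(p+1,0)$, read modulo $Q_p(1)$. For $i=2k-1$, use the relation
for $(k-1,0)$.

By Lemma~\ref{lem:recognize}, Definition~\ref{def:tail}~(ii) holds for each $i$ with some
sign $\sigma_i$. Skew-symmetry for the pair $y_i,y_{i+1}$ gives $\sigma_i=\sigma_{i+1}$.
\end{proof}

\subsection{Mutation along the tail}

\begin{lemma}\label{lem:backlund}
Let $M_\pm\in\cF^\times$ and $w'=(M_+g+M_-)w$. Set $Q'_p(s)=Q_p(s;v,w')$. Then
\begin{align*}
Q_{p-1}(1)\,Q_p'(0)&=M_+Q_p(1)\,Q'_{p-1}(0)+M_-Q_p(0)\,Q'_{p-1}(1)&&(1\le p\le k),\\
Q_p(0)\,Q'_p(1)&=M_+Q_{p+1}(0)\,Q'_{p-1}(1)+Q_p(1)\,Q'_p(0)&&(1\le p<k).
\end{align*}
\end{lemma}
\begin{proof}
We use $\det g=1$ and
\[
g^{s+m-1}w'\wedge\dots\wedge g^sw'\wedge g^sw=M_+^m\,g^{s+m}w\wedge\dots\wedge g^sw .
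\]
For $p=1$ the first identity follows from linearity. For $p\ge2$ it is, after division by
$M_+^{p-2}$, the Pl\"ucker relation for the list
\[
v,\dots,g^{k-p-1}v,\ \underline{g^{k-p}v},\ \underline{g^{p-1}w'},\
g^{p-2}w',\dots,gw',\ \underline{gw},\ \underline{w'},
\]
in which the marked vectors are underlined. The second identity is, after division by
$M_+^{p-1}$, the Pl\"ucker relation for the list
\[
\underline{g^{-1}v},\ v,\dots,g^{k-p-2}v,\ \underline{g^{k-p-1}v},\
\underline{g^{p-1}w'},\ g^{p-2}w',\dots,w',\ \underline{w}.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:lift}
Consider a seed of $R$ with a tail.
\begin{enumerate}[\rm(i)]
\item For $t<N$, its mutation at $x_t$ has a tail, and the new body is the mutation of
the old one at $x_t$.
\item The seed obtained by mutating successively at $y_1=x_N,y_2,\dots,y_{2k-1}$ has a
tail, and the new body is the generalized mutation of the old one at $x_N$.
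\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) holds because $x_t$ does not occur in $\hy(y_2),\dots,\hy(y_{2k-1})$. Let us
prove (ii). Changing the sign of the matrix if necessary, we may assume that $\sigma=+$.
Let $y_i'$ be the variable which replaces $y_i$ at the $i$-th step, and set
$y'_{-1}=y'_0=1$. Set $V_i=M_-$ for odd $i$ and $V_i=1$ for even $i$.

\smallskip\noindent
(a) We claim that, just before the $i$-th step,
\begin{equation}\label{eq:eta}
\hy(y_i)=\frac{M_+\,y_{i+2}\,y'_{i-2}}{V_i\,y_{i+1}\,y'_{i-1}} .
\end{equation}
The numerator and the denominator are coprime. The claim is true for $i=1$. Let $i\ge2$,
and assume it for the earlier steps. Only the steps $i-2$ and $i-1$ affect $\hy(y_i)$. If
$i\ge3$, then by \eqref{eq:rule} the step $i-2$ replaces $y_{i-2}^{-1}$ by
$y'_{i-2}/(V_iy_{i-1}y'_{i-3})$, and $\hy(y_i)$ becomes
\[
\frac{y_{i+2}\,y_{i-1}\,y'_{i-2}}{V_i\,y_{i+1}^2\,y'_{i-3}} .
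\]
If $i=2$, this is already the initial value $y_4y_1/y_3^2$. The step $i-1$ replaces
$y_{i-1}$ by $M_+y_{i+1}y'_{i-3}/y'_{i-1}$, which gives \eqref{eq:eta}.

\smallskip\noindent
(b) It follows that $y_iy_i'=M_+y_{i+2}y'_{i-2}+V_iy_{i+1}y'_{i-1}$. Comparing this with
Lemma~\ref{lem:backlund}, we obtain by induction
\[
y'_{2p-1+e}=\lambda Q'_p(e)/x_N\qquad(0\le p\le k,\ e=0,1),
\]
where we set $y'_{2k}=y'_{2k-1}$. In particular,
\[
x_N':=y'_{2k-1}=\frac{\det(M_+g+M_-)}{x_N}
=x_N^{-1}\sum_{s=0}^kz_sM_+^sM_-^{k-s}.
\]
Set $\bar y_i=y'_{2k-i}$ for $0\le i\le2k+1$. Then $\bar y_0=\bar y_1=x_N'$ and
$\bar y_{2k}=\bar y_{2k+1}=1$. Applying $g^{e-1}$ to the columns of $Q'_{k-p}(1-e)$ and
reversing their order, we find
\[
\bar y_{2p+e}=(-1)^{k(k-1)/2}\lambda x_N^{-1}\,Q_p(e;w',g^{-1}v).
\]
So the $\bar y_i$ satisfy Definition~\ref{def:tail}~(i).

\smallskip\noindent
(c) After the $i$-th step, $\hy(y_i')$ is the inverse of \eqref{eq:eta}. Only the steps
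$i+1$ and $i+2$ affect it afterwards. Let $i\le2k-2$. The step $i+1$ replaces $y_{i+1}$
by $M_+y_{i+3}y'_{i-1}/y'_{i+1}$, and $\hy(y'_i)$ becomes
\[
\frac{V_i\,y_{i+3}\,(y'_{i-1})^2}{y_{i+2}\,y'_{i+1}\,y'_{i-2}} .
\]
If $i\le2k-3$, the step $i+2$ replaces $y_{i+2}^{-1}$ by
$y'_{i+2}/(V_iy_{i+3}y'_{i+1})$. The final value is therefore
\[
\hy(y_i')=\frac{y'_{i+2}\,(y'_{i-1})^2}{(y'_{i+1})^2\,y'_{i-2}} .
\]
This also holds for $i=2k-2$, since then $V_i=y_{i+2}=y_{i+3}=1$ and
$y'_{i+2}=y'_{i+1}$. Hence the $\bar y_i$ satisfy Definition~\ref{def:tail}~(ii) with the
sign $-$.

\smallskip\noindent
(d) By \eqref{eq:eta} we have $\hy(x_N')=(\bar y_3/\bar y_2)^{-1}M_-/M_+$. Finally, let
$t<N$, and let $e$ be the exponent of $x_N=y_1$ in $\hy(x_t)$. If $e>0$, the odd steps
perform the substitutions
\[
y_1\mapsto M_+y_3/y_1'\mapsto M_+^2y_5/y_3'\mapsto\dots\mapsto M_+^k/x_N',
\]
and the even steps have no effect. If $e<0$, the successive steps perform
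\[
y_1\mapsto V_1y_2/y_1'\mapsto V_1V_2y_3/y_2'\mapsto\dots\mapsto M_-^k/x_N'.
\]
This is the rule \eqref{eq:rule} for the body.
\end{proof}

\section{Monoidal categorification of $K$}

\subsection{The main theorem}
Let $\mathcal S$ be the body of the seed in Proposition~\ref{prop:first}.

\begin{theorem}\label{th:main}
The upper generalized cluster algebra of $\mathcal S$ is $K$. Its cluster monomials are
classes of real simple modules, and its cluster variables are classes of real prime
simple modules.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:lift}, every generalized seed obtained from $\mathcal S$ is the body
of a seed of $R$. Hence a generalized cluster monomial is a cluster monomial of $R$, and
it belongs to $\overline\B$. It also belongs to $\Frac K$, because the initial variables
and the $z_s$ lie in $K$. By Proposition~\ref{prop:R}~(iii), it is the class of a simple
module. The same applies to its square, so this module is real.

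Let $(x_1,\dots,x_N)$ be any generalized cluster. The ring $K$ has transcendence degree
$(k-1)\ell=N+k-1$. By Lemma~\ref{lem:laurent}, it is algebraic over $\Q(x,z)$, and
therefore $K\subset\Z[z][x^{\pm1}]$. Thus $K$ is contained in the upper generalized
cluster algebra.

We conclude by an argument from \cite{GLS13}. Suppose that $x_t=ab$ with $a,b\in K$. Then
$a$ and $b$ are units of $\Z[z][x^{\pm1}]$, that is, Laurent monomials up to sign. By
Lemma~\ref{lem:regular} their exponents are non-negative, so one of them is $\pm1$. Hence
every cluster variable is a prime element of the factorial ring $K$. In particular, the
corresponding module is not a tensor product of two non-trivial modules.

Now let $f$ belong to the upper generalized cluster algebra. Then
$f\in K[x_1^{-1},\dots,x_N^{-1}]$, so the only primes which can divide its denominator are
$x_1,\dots,x_N$. The same holds for the cluster mutated at $x_t$, and no variable of that
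cluster equals $\pm x_t$. So $x_t$ does not divide the denominator for any $t$, and
$f\in K$.
\end{proof}

\subsection{The initial exchange relations}
It remains to identify $\mathcal S$.

\begin{prop}\label{prop:explicit}
The exchange relations of $\mathcal S$ are \eqref{eq:seed}.
\end{prop}
\begin{proof}
Let $\xi_t$ and $\eta_t$ in $\Lambda^{k-1}K^k$ be the exterior products of the $v_i$, in
increasing order, over $F_t^{k-1}$ and $G_t^{k-1}$ respectively. For $n=k-1$, relation
\eqref{eq:move1} holds with any vector in place of $w_j$. Hence
\begin{equation}\label{eq:xi}
x_t\,\eta_{t-1}=x_{t-\ell}\,\xi_t+x_{t-1}\,\eta_t\qquad(1\le t\le N).
\end{equation}
We work modulo the prime $x_t$. We have $\xi_t\not\equiv0$. Otherwise
$[F_t^{k-1}|\,a-1]/x_t$ would lie in $R$, which contradicts Lemma~\ref{lem:regular} for
the cluster $\Sigma(a,t)$.

Let $t<N$. Eliminating $\eta_t$ from \eqref{eq:xi} for $t$ and $t+1$, we obtain
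\[
x_{t+1}x_{t-\ell}\,\xi_t+x_{t-1}x_{t-\ell+1}\,\xi_{t+1}\equiv0 .
\]
If $t>N-\ell$, then $\xi_t=\xi_{t+1}$. If $t\le N-\ell$, then \eqref{eq:xi} for $t+\ell$
gives $x_{t+\ell}\,\xi_t\equiv x_{t+\ell-1}\,\xi_{t+1}$, because
$\eta_{u+\ell-1}=g\xi_u$. In both cases $x_t$ divides the binomial in \eqref{eq:seed}. By
Lemma~\ref{lem:recognize}, this binomial is the exchange polynomial.

By skew-symmetry for the pairs $x_t,x_{t+1}$, we may choose the sign of the matrix so
that $P_t^+$ is the first monomial in \eqref{eq:seed} for every $t<N$. Skew-symmetry then
gives $M_+=x_{N-\ell}$ and $M_-=x_{N-1}$.

Finally, $\eta_N=g\xi_N$, and $g$ acts on $\Lambda^{k-1}K^k$ by its inverse transpose. So
\eqref{eq:xi} for $t=N$ shows that $x_N$ divides
\[
P:=\det(x_{N-\ell}\,g+x_{N-1})=\sum_{s=0}^kz_sx_{N-\ell}^sx_{N-1}^{k-s}
\]
in $K$. By Lemma~\ref{lem:regular}, the exchange polynomial $x_Nx_N'$ divides $P$. Both
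have degree one in $z_1,\dots,z_{k-1}$, and both take the value $M_+^k+M_-^k$ when these
variables vanish. Hence $x_Nx_N'=P$.
\end{proof}

This completes the proof of Main Theorem 1.

\end{document}
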